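\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\scriptC}{\mathcal{C}}
\newcommand{\scriptE}{\mathcal{E}}
\newcommand{\scriptF}{\mathcal{F}}
\newcommand{\jp}[1]{\langle{#1}\rangle}
\newcommand{\conc}{\mathrm{conc}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[Extremizers for restriction to monomial curves]{Existence and nonexistence of extremizers for Fourier restriction to monomial curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

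\begin{abstract}
Biswas and Stovall proved that the Fourier extension operator on a monomial curve in $\R^d$ has extremizers if its $L^p\to L^q$ norm exceeds a concentration threshold, and left open whether it does. We settle this for $p$ near $1$, in every dimension and for every monomial curve outside two borderline cases: extremizers exist if and only if a Gaussian-weighted affine length attains its maximum among the affine images of the curve. Both outcomes occur in every dimension. For $p=2$ and large $d$, we prove existence for an explicit class of curves, which includes all those whose largest exponent is at most twice the smallest.
\end{abstract}
\maketitle

\section{Introduction}

This article asks which monomial curves admit extremizers for the affine Fourier extension inequality. Biswas and Stovall \cite{BS} reduced the question to a comparison of two operator norms, neither of which is known when $d\geq3$. We carry out the comparison when the target exponent $q$ is large, either because $p$ is close to $1$ or because the dimension is high.

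We first recall the setting. Let $d\geq2$ and $D:=\frac{d^2+d}2$. For a curve $\gamma:\R\to\R^d$, the affine arclength density and the extension operator are
$$
\lambda_\gamma:=\Bigl|\frac{\det(\gamma',\ldots,\gamma^{(d)})}{1!\,2!\cdots d!}\Bigr|^{1/D},\qquad \scriptE_\gamma f(x):=\int_\R e^{ix\cdot\gamma(t)}f(t)\lambda_\gamma(t)\,dt.
$$
The normalization gives $\lambda_{\gamma_0}\equiv1$ for the moment curve $\gamma_0(t):=(t,\ldots,t^d)$; it multiplies all the operator norms in \cite{BS} by a common factor. Throughout,
$$
1<p<D+1,\qquad q:=Dp'.
$$
In this range the affinely invariant quantity $B_{\gamma,p}:=\|\scriptE_\gamma\|_{L^p(\lambda_\gamma)\to L^q}$ is finite for the moment curve \cite{Drury}, for monomial curves \cite{DM,BOS}, and for all polynomial curves \cite{Sjolin,DW,Stovall}. A nonzero function realizing this norm is an extremizer. We consider
$$
\gamma(t)=(t^{l_1},\ldots,t^{l_d}),\qquad 1\leq l_1<\cdots<l_d,
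$$
where $\vec l\in\mathbb N^d$ is not a multiple of $\vec l_0:=(1,\ldots,d)$. The curve is even (odd) if every $l_j$ is even (odd). Set
$$
\psi_{p,q}(t):=(1+t^p)^{-q/p}\,\frac1{2\pi}\int_0^{2\pi}|1+te^{i\theta}|^q\,d\theta,\qquad \Psi_{p,q}:=\max_{0\leq t\leq1}\psi_{p,q}(t).
$$

\begin{theorem}[\cite{BSmoment,BS}]\label{T:BS}
The operator $\scriptE_{\gamma_0}$ has extremizers. For a monomial $\gamma$,
$$
B_{\gamma,p}\geq B^{\conc}_{\gamma,p}:=B_{\gamma_0,p}\times
\begin{cases}\Psi_{p,q}^{1/q},&\gamma\text{ odd},\\ 2^{1/p'},&\gamma\text{ even},\\ 1,&\text{otherwise}.\end{cases}
$$
If the inequality is strict, then $\scriptE_\gamma$ has extremizers, and normalized extremizing sequences are precompact modulo symmetries.
\end{theorem}

In the plane, for $p=2$, the model constant is explicit \cite{Foschi}. This makes it possible to decide dichotomies of this kind for certain convex arcs \cite{OS1,OS2} and power curves \cite{BOQ}; see \cite{FS} for the cubic. In higher dimensions neither $B_{\gamma_0,p}$ nor its extremizers are known \cite{finite2}, and the dichotomy is recorded as unresolved in \cite{finite1}, in a discussion of the curve $(t,t^3,t^5)$. We know of no curve of the above form in $\R^d$, $d\geq3$, for which it had been decided for any $p$.

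Two invariants govern our answer. The first is local. Let
$$
\vec a:=\frac{D\,\vec l}{l_1+\cdots+l_d},\qquad a_0:=0,\qquad \kappa:=\sum_{j=1}^dj^2-\sum_{j=1}^da_j^2.
$$
In the affine arclength parameter $y$, the curve solves an equation of the form $\gamma^{(d+1)}+\frac{\kappa}{2y^2}\gamma^{(d-1)}+\cdots=0$, so $\kappa$ has the sign of its first affine curvature. The second is global. The \emph{Gaussian affine length} of $\gamma$ is
\begin{equation}\label{E:G}
G_\gamma:=\sup_A\int_\R e^{-|A\gamma(t)|^2/2}\,\lambda_{A\gamma}(t)\,dt,
\end{equation}
where $A$ ranges over the invertible affine maps of $\R^d$. This is an affine analogue of the entropy of Colding and Minicozzi \cite{CM}. We put $G^{\conc}_\gamma:=2G_{\gamma_0}$ if $\gamma$ is even and $G^{\conc}_\gamma:=G_{\gamma_0}$ otherwise.

\begin{theorem}[\textbf{Main result}]\label{T:main}
For every monomial $\gamma$, we have $G_\gamma^{\conc}\leq G_\gamma<\infty$ and
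$$
\lim_{p\searrow1}\Bigl(\frac{p'}{2\pi e}\Bigr)^{d/2}B_{\gamma,p}^q=G_\gamma^D.
$$
Moreover, there exists $p_0=p_0(\gamma)>1$ such that the following hold for $1<p<p_0$.
\begin{enumerate}[\rm(i)]
\item If $G_\gamma>G^{\conc}_\gamma$, then the supremum \eqref{E:G} is attained, $B_{\gamma,p}>B^{\conc}_{\gamma,p}$, and $\scriptE_\gamma$ has extremizers. This is the case whenever $\kappa>0$.
\item If the supremum \eqref{E:G} is not attained and $\kappa\neq0$, then $B_{\gamma,p}=B^{\conc}_{\gamma,p}$ and $\scriptE_\gamma$ has no extremizers.
\end{enumerate}
\end{theorem}

Thus, for $p$ near $1$, extremizers exist exactly when the finite dimensional problem \eqref{E:G} has a solution. The only cases left out are that \eqref{E:G} is attained with value exactly $G_\gamma^{\conc}$, and that it is not attained and $\kappa=0$.

The criterion can be checked on large classes of curves. In the usual notation for majorization, $\vec a\succ\vec l_0$ means that $a_1+\cdots+a_k\leq1+\cdots+k$ for every $k$, and $\vec a\prec\vec l_0$ means that all these inequalities are reversed. For instance, $\vec a\succ\vec l_0$ whenever $l_j/j$ is nondecreasing.

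\begin{corollary}\label{C:examples}
Let $d\geq2$ and $1<p<p_0(\gamma)$.
\begin{enumerate}[\rm(i)]
\item If $\gamma$ is even and $\vec a\succ\vec l_0$, then $B_{\gamma,p}=2^{1/p'}B_{\gamma_0,p}$ and there are no extremizers.
\item The curve $(t,t^3,\ldots,t^{2d-1})$ has extremizers.
\end{enumerate}
\end{corollary}

The curves $(t,t^3,\ldots,t^{2d-1})$ and $(t^2,t^6,\ldots,t^{4d-2})$ trace the same arc for $t>0$, and $\kappa<0$ for both. The first has extremizers and the second has none, so curvature alone does not decide the question.

Our second theorem reaches $p=2$.

\begin{theorem}[\textbf{High dimensions}]\label{T:high}
There is an absolute constant $C_0$ such that the following hold for all $d\geq2$ and $1<p\leq2$.
\begin{enumerate}[\rm(i)]
\item If $\vec a\prec\vec l_0$ and $\kappa\geq C_0d^2\log q$, then $B_{\gamma,p}>B^{\conc}_{\gamma,p}$, and extremizers exist.
\item If $\gamma$ is even and $\vec a\succ\vec l_0$, then $B_{\gamma,p}\leq q^{C_0d/q}B^{\conc}_{\gamma,p}$.
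\end{enumerate}
\end{theorem}

\begin{corollary}\label{C:high}
There are absolute constants $d_0,C_1$ such that for $d\geq d_0$, the operator $\scriptE_\gamma:L^2(\lambda_\gamma)\to L^{d^2+d}$ has extremizers whenever $l_d\leq2l_1$, and also when $\gamma(t)=(t^{m+1},\ldots,t^{m+d})$ with $m\geq C_1\log d$.
\end{corollary}

We do not resolve the dichotomy for all exponents. We give no explicit value for $p_0$, and at $p=2$ we do not prove nonexistence for any curve. Theorem~\ref{T:high}(ii) shows only that the threshold is then sharp up to a factor $1+O(\frac{\log d}d)$.

\section{Outline of the proof}

In Section~\ref{S:geometry}, we rewrite \eqref{E:G} as a competition between the entropy of a probability density and the determinant of the covariance of the curve. We compare this determinant with that of the moment curve by means of the Harish-Chandra--Itzykson--Zuber formula. The use of that formula to prove majorization inequalities is due to Sra \cite{Sra}; see also \cite{KT}.

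A limit formula for the norm cannot by itself prove nonexistence. For fixed $p$, an extremizer might live at an arbitrarily small scale $\delta$, where the curvature changes the norm only by $O(\delta^2)$. Expansions at this order were used in \cite{CS,OS1,OS2,FLS}, with explicit Gaussian profiles. Here no profile is known. In Section~\ref{S:bounds}, we instead prove bounds for an arbitrary extremizer that are uniform in both $p$ and $\delta$. The starting point is that, for $p$ near $1$, every substantial piece of an extremizer has nearly the same extension as the whole, up to a constant factor (Lemma~\ref{L:heights}). We combine this with a dilation argument in the spirit of Hal\'asz \cite{Halasz} and a linearization in the spirit of Brezis--Kato \cite{BK}.

In Section~\ref{S:limit}, we pass to the limit and find the sign of the $\delta^2$ term. This proves Theorem~\ref{T:main} and Corollary~\ref{C:examples}.

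Section~\ref{S:high} uses only Section~\ref{S:geometry}. It proves Theorem~\ref{T:high} by a broad--narrow argument \cite{BG} in which the intervals have equal $L^2$ mass. The broad part is handled by the $d$-fold convolution method of \cite{Christ}, with intervals placed at Chebyshev nodes so that the leading constant is sharp.

\subsection*{Notation} We write $\Delta(z):=\prod_{i<j}(z_j-z_i)$, $\jp t:=1+|t|$, $q_s:=Ds'$, and $P_\delta:=\diag(\delta,\ldots,\delta^d)$. In Sections~\ref{S:geometry}--\ref{S:limit}, the constants $c,C$ and those implicit in $\lesssim$ may depend on $\gamma$, but not on $p$ or on any extremizer. In Section~\ref{S:high}, they are absolute.

\section{Affine arclength and the limiting problem}\label{S:geometry}

After the substitution $y=\sgn(t)|t|^{l_1/a_1}$ and a dilation of $\R^d$, the curve becomes
$$
\Gamma(y):=c_a\bigl(\sgn(y)^{l_j}|y|^{a_j}\bigr)_{j=1}^d,\qquad c_a^d:=\Delta(0,\vec l_0)/\Delta(0,\vec a),
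$$
and $\lambda_\Gamma\equiv1$. Let $J:=(0,\infty)$ if $\gamma$ is even, and $J:=\R$ otherwise. Let
$$
Ef(x):=\int_Je^{ix\cdot\Gamma(y)}f(y)\,dy,\qquad b_p:=\|E\|_{L^p(J)\to L^q},\qquad b_{0,p}:=B_{\gamma_0,p}.
$$
If $\gamma$ is not even, $B_{\gamma,p}=b_p$. If $\gamma$ is even, H\"older's inequality gives $B_{\gamma,p}=2^{1/p'}b_p$, and the extremizers of $\scriptE_\gamma$ are the even extensions of those of $E$. By Theorem~\ref{T:BS}, $b_p\geq b_{0,p}$ in all cases. Also $B_{\gamma,p}>B_{\gamma,p}^{\conc}$ if $b_p^q>\Psi_{p,q}b_{0,p}^q$, and the factor $\Psi_{p,q}\geq1$ is needed only for odd curves.

The matrix $M$ with columns $\Gamma^{(j)}(1)/j!$, $1\leq j\leq d$, has determinant $1$. For $\delta>0$, set
$$
\Gamma_\delta(t):=P_\delta^{-1}M^{-1}\bigl(\Gamma(1+\delta t)-\Gamma(1)\bigr),\qquad J_\delta:=\{t:1+\delta t\in J\},
$$
and let $\Gamma_0:=\gamma_0$, $J_0:=\R$. By homogeneity, for $\delta>0$, $\Gamma_\delta(t)$ is the image of $\Gamma(\delta^{-1}+t)$ under an affine map of determinant $1$. We also have $\Gamma_\delta(Tt)=P_T\Gamma_{\delta T}(t)$ for $T>0$.

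\begin{lemma}\label{L:blowup}
Let $0\leq\delta\lesssim1$ and $A:=a_d+d+2$. Then $\Gamma_\delta=\gamma_0+\delta^2R_\delta$, where $|R_\delta(t)|\lesssim\jp t^A$ on $\R$ and $R_\delta$ converges locally uniformly to a polynomial map $R_0$ as $\delta\to0$. Moreover, $|\Gamma_\delta(t)|\gtrsim|t|$ on $J_\delta$.
\end{lemma}

\begin{proof}
For $\delta|t|\leq\frac12$, the $j$-th component of $\Gamma_\delta$ is $t^j+\sum_{k>d}m_{jk}\delta^{k-j}t^k$, with bounded $m_{jk}$. Since the torsion is constant, $m_{d,d+1}=0$. All other terms in the sum contain $\delta^2$. For $\delta|t|\geq\frac12$, use $\delta^{-1}\leq2|t|$ and $|\Gamma_\delta(t)|\lesssim\delta^{-d}\jp t^{a_d}$.

For the last claim, note that $\Gamma'(1)\neq0$, that $\Gamma(y)\neq\Gamma(1)$ on $\bar J\setminus\{1\}$, and that $a_d>1$. Hence $|\Gamma(y)-\Gamma(1)|\gtrsim|y-1|$ on $J$. Finally, $|P_\delta^{-1}v|\gtrsim\delta^{-1}|v|$.
\end{proof}

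For $z,s\in\R^n$, the Harish-Chandra--Itzykson--Zuber formula (see \cite{Sra}) states that
$$
H(z,s):=\int_{U(n)}e^{\tr(\diag(z)U\diag(s)U^*)}\,dU=1!\cdots(n-1)!\,\frac{\det(e^{z_is_j})}{\Delta(z)\Delta(s)}.
$$
Being convex and symmetric in $z$, $H$ is increasing with respect to majorization. For $y_i=e^{s_i}$, the formula gives
\begin{equation}\label{E:Phi}
\det\bigl(1,\Gamma(y_i)\bigr)_{i=0}^d=\Delta(y)\Phi(y),\qquad\Phi(y):=\frac{H((0,\vec a),s)}{H((0,\vec l_0),s)}.
\end{equation}
The trace in the definition of $H$ has mean $n\bar z\bar s$ and variance $|z-\bar z|^2|s-\bar s|^2/(n^2-1)$, where bars denote averages of coordinates. Consequently, for fixed $t_0,\ldots,t_d$,
\begin{equation}\label{E:expand}
\det\bigl(1,\Gamma_\delta(t_i)\bigr)_{i=0}^d=\Delta(t)\Bigl(1-\frac{\kappa\delta^2}{2d(d+2)}\sum_i(t_i-\bar t)^2+O(\delta^3)\Bigr).
\end{equation}

Let $\phi$ be a bounded probability density on $J$ with $\int|\Gamma|^2\phi<\infty$. Write $h(\phi):=-\int\phi\log\phi$, let $\Cov_\phi$ denote covariance with respect to $\phi$, and define
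$$
\scriptF(\phi;\Gamma):=e^{Dh(\phi)}\bigl(\det\Cov_\phi\Gamma\bigr)^{-1/2},\qquad\scriptC:=\sup_\phi\scriptF(\phi;\Gamma).
$$
The same supremum $\scriptC$ is obtained from $(\Gamma_\delta,J_\delta)$ for each $\delta>0$. Let $\scriptC_0$ be the corresponding supremum for $(\gamma_0,\R)$. We have the elementary variational formulas
\begin{gather*}
-\tfrac12\log\det\Cov_\phi\Gamma=\max_A\Bigl(\log|\det A|+\tfrac d2\log(eD)-\tfrac D2\int|A\Gamma|^2\phi\Bigr),\\
\max_\phi\Bigl(h(\phi)-\tfrac12\int|A\Gamma|^2\phi\Bigr)=\log\int_Je^{-|A\Gamma|^2/2}.
\end{gather*}
Interchanging the two maximizations yields
\begin{equation}\label{E:CG}
\scriptC=(eD)^{d/2}(G_\gamma/m)^D,\qquad\scriptC_0=(eD)^{d/2}G_{\gamma_0}^D,
\end{equation}
where $m=2$ for even $\gamma$ and $m=1$ otherwise. It also shows that $\scriptC$ is attained if and only if $G_\gamma$ is.

As $p\searrow1$, we have $|E\phi(x/\sqrt q)|^q\to\exp(-\frac12x\cdot(\Cov_\phi\Gamma)x)$ and $\|\phi\|_p^q\to e^{-Dh(\phi)}$. By Fatou's lemma,
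\begin{equation}\label{E:lower}
\liminf_{p\searrow1}(q/2\pi)^{d/2}b_p^q\geq\scriptC,\qquad\liminf_{p\searrow1}(q/2\pi)^{d/2}b_{0,p}^q\geq\scriptC_0.
\end{equation}

To compare covariances we use Andr\'eief's identity,
\begin{equation}\label{E:Andreief}
\det\Cov_\phi\Gamma=\frac1{(d+1)!}\int\det\bigl(1,\Gamma(y_i)\bigr)^2\prod_{i=0}^d\phi(y_i)\,dy_i.
\end{equation}

\begin{lemma}\label{L:sign}
Let $\phi\lesssim e^{-ct^2}$ be a probability density on $\R$ and $\Sigma:=\Cov_\phi\gamma_0$. There exists $\sigma(\phi)>0$ such that
$$
\tr\bigl(\Sigma^{-1}\Cov_\phi(R_0,\gamma_0)\bigr)=-\kappa\sigma(\phi),\qquad
\frac{\det\Cov_\phi\Gamma_\delta}{\det\Sigma}=1-2\kappa\sigma(\phi)\delta^2+o(\delta^2).
$$
\end{lemma}

\begin{proof}
Twice the trace equals the derivative of $\log\det\Cov_\phi(\gamma_0+\eps R_0)$ at $\eps=0$. Compute this derivative from \eqref{E:Andreief} and \eqref{E:expand}. The first identity follows, with $\sigma(\phi)$ the mean of $\sum_i(t_i-\bar t)^2/(2d(d+2))$ under the probability density proportional to $\Delta(t)^2\prod\phi(t_i)$. The second then follows from Lemma~\ref{L:blowup} and dominated convergence.
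\end{proof}

Finally, we record two test values. Let
$$
\Pi(\vec a):=\Delta(0,\vec l_0)^{-1}\prod_{i,j=0}^d(a_i+a_j+1)^{1/2}.
$$
Cauchy's determinant formula gives
\begin{equation}\label{E:tests}
\scriptF(\chi_{[0,1]};\Gamma)=\Pi(\vec a),\qquad
\scriptF(\tfrac12\chi_{[-1,1]};\Gamma)=2^D\,\Pi(\vec a)\prod_{j=1}^d\frac{a_j}{a_j+1}\quad(\gamma\text{ odd}).
\end{equation}
For $\vec a=\vec l_0$ we have the Hilbert determinant, and
\begin{equation}\label{E:Hilbert}
\Pi(\vec l_0)=\prod_{j=1}^d\binom{2j}j\sqrt{2j+1}\geq2^{-d/2}4^D.
\end{equation}

\section{Uniform bounds for extremizers}\label{S:bounds}

In this section $p$ is close to $1$, so that $p-1\sim1/q$, and $f$ is an extremizer of $E$ with $\|f\|_p=1$. Everything applies to the moment curve as well, with $\Gamma=\Gamma_\delta=\gamma_0$. Set
$$
u:=Ef,\qquad\Lambda:=\|u\|_q^q,\qquad F:=\Lambda^{-1}|u|^{q-2}u,\qquad g:=|f|^{p-2}f.
$$
The Euler--Lagrange equation reads $g=E^*F$. The measures $d\nu:=|f|^p\,dy$ and $d\mu:=\Lambda^{-1}|u|^q\,dx$ are probability measures. By \eqref{E:lower}, $\Lambda\gtrsim q^{-d/2}$. By interpolation, $E:L^s\to L^{q_s}$ is bounded uniformly for $1\leq s\leq\frac32$.

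For an integrable function $\psi$ and a real function $\Theta$, define
$$
[\Theta]_\psi:=\min_{|\omega|=1}\Bigl(\int|e^{i\Theta}-\omega|^2|\psi|\Bigr)^{1/2}.
$$
This is even and subadditive in $\Theta$, and
\begin{equation}\label{E:seminorm}
[\Theta+\arg\psi]_\psi^2=2\Bigl(\|\psi\|_1-\Bigl|\int e^{i\Theta}\psi\Bigr|\Bigr).
\end{equation}

\begin{lemma}\label{L:dilate}
If $\|\psi\|_1\leq1$ and $0<\tau\leq\frac18$, then
$$
|\{|E\psi|\geq1-\tau\}|\lesssim\tau^{d/2}\,\bigl|\{|E|\psi||\geq\tfrac14\}\bigr|.
$$
Consequently, if $\|\psi\|_1\leq m$, $0<\eta<m$, and $1<s\leq\frac32$, then
\begin{equation}\label{E:level}
|\{|E\psi|\geq\eta\}|\lesssim_s\bigl(\log\tfrac m\eta\bigr)^{d/2}\bigl(\|\psi\|_s/\eta\bigr)^{q_s}.
\end{equation}
\end{lemma}

\begin{proof}
If $x$ and $x_0$ lie in the first set, \eqref{E:seminorm} gives $[(x-x_0)\cdot\Gamma]_\psi\leq2\sqrt{2\tau}$. With $k:=\lfloor(8\tau)^{-1/2}\rfloor$, we obtain $[k(x-x_0)\cdot\Gamma]_\psi\leq1$. By \eqref{E:seminorm} for $|\psi|$, the point $k(x-x_0)$ lies in the second set. Comparing volumes proves the first claim. Inequality \eqref{E:level} follows from it and Chebyshev's inequality when $\eta\geq\frac78m$, and from Chebyshev's inequality alone otherwise.
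\end{proof}

\begin{lemma}\label{L:heights}
For all $K>0$ and $L\geq1$,
$$
\nu\{|f|\geq K\}\;\nu\{|f|\leq Ke^{-L}\}\lesssim e^{-c\min(L,q)}.
$$
\end{lemma}

\begin{proof}
By the dilation symmetry, we may take $K=1$. For a set $S$ with $\alpha:=\nu(S)>0$, put $w_S:=\alpha^{-1}E(f\chi_S)$ and $X:=|w_S/u|$. The Euler--Lagrange equation and the extension inequality give
$$
\int\frac{w_S}u\,d\mu=\frac1\alpha\int_S\bar gf=1,\qquad\int X^q\,d\mu\leq\alpha^{q/p-q}=\alpha^{-D}.
$$
Hence
$$
\int(1-X)_+\,d\mu\leq\int(X-1)_+\,d\mu\leq(1+\alpha^{-D})^{1/q}-1.
$$
If $\alpha\geq e^{-c_0q}$, with $c_0$ small, the right side is $O(q^{-1}\log\frac2\alpha)$. Markov's inequality then shows that
\begin{equation}\label{E:piece}
|u|^q\leq(2/\alpha)^C|w_S|^q\quad\text{off a set of $\mu$-measure at most $\tfrac14$.}
\end{equation}

Take $S:=\{|f|\geq1\}$, for which $|w_S|\leq1$. Take $S':=\{e^{-2L}<|f|\leq e^{-L}\}$ if $L<q$, and $S':=\{|f|\leq e^{-L}\}$ if $L\geq q$. Let $\alpha':=\nu(S')$. We claim that $\alpha\alpha'\lesssim e^{-c\min(L,q)}$, and may assume that $\alpha,\alpha'\geq e^{-c_0q}$.

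The function $\psi:=f\chi_{S'}/\alpha'$ obeys $\|\psi\|_{3/2}\leq e^{-cL}/\alpha'$. If $L<q$, it also obeys $\|\psi\|_1\leq e^{2L(p-1)}$. Using \eqref{E:level} when $L<q$ and Chebyshev's inequality when $L\geq q$,
$$
\int\min(1,|w_{S'}|)^q=q\int_0^1\eta^{q-1}|\{|w_{S'}|>\eta\}|\,d\eta\lesssim(\alpha')^{-C}e^{-cL}(L/q)^{d/2}.
$$
By \eqref{E:piece} for both sets, $\Lambda\lesssim(\alpha\alpha')^{-C}\int\min(1,|w_{S'}|)^q$. Since $\Lambda\gtrsim q^{-d/2}$, the claim follows. To finish, sum it over $L,2L,4L,\ldots$, stopping at the first term that is at least $q$.
\end{proof}

From now on, we dilate $f$ so that $1$ is a median of $|f|$ with respect to $\nu$. Then
\begin{equation}\label{E:logtail}
\nu\{|\log|f||>L\}\lesssim e^{-c\min(L,q)}.
\end{equation}

\begin{lemma}\label{L:size}
We have
$$
\|f\|_1\leq1+\tfrac Cq,\qquad\|F\|_1\leq1+\tfrac Cq,\qquad\|f\|_\infty\lesssim1,\qquad\int|u|^{q/2}\lesssim q^{-d/2}\sim\Lambda.
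$$
\end{lemma}

\begin{proof}
Let $Z:=\{|\log|f||>q\}$, $f_1:=f\chi_{Z^c}$, and $f_2:=f\chi_Z$. By \eqref{E:logtail}, $\nu(Z)\lesssim e^{-cq}$, and
$$
\int|f_1|^s=\int_{Z^c}|f|^{s-p}\,d\nu\leq1+C|s-p|\qquad\text{for }|s-p|\leq c.
$$
Thus $\|f_1\|_1\leq1+C/q$, and $\|f_1\|_s\lesssim1$ for some fixed $s>1$. Integrating \eqref{E:level} gives $\int|Ef_1|^{q/2}\lesssim q^{-d/2}$.

Since $f=|g|^{p'-2}g$, we have $f_2=Tf$ for the linear operator
$$
T\psi:=\Lambda^{-1}\chi_Z|g|^{p'-2}E^*\bigl(|u|^{q-2}E\psi\bigr).
$$
Define $\tilde p$ by $q_{\tilde p}=q/2$, and let $s\in\{1,p,\tilde p\}$. Define $r\in\{q/2,q,\infty\}$ by $\frac1r=\frac2q-\frac1{q_s}$. The four factors of $T$ map
$$
L^s\to L^{q_s}\to L^{r'}\to L^{r/D}\to L^s.
$$
By H\"older's inequality, $\|T\|_{L^s\to L^s}\lesssim\Lambda^{-2/q}\nu(Z)^{1-2/p'}\lesssim e^{-cq}$. Therefore $f_2=\sum_{k\geq1}T^kf_1$ in $L^p$, and the series also converges in $L^1$ and $L^{\tilde p}$. It follows that $\|f_2\|_1+\|Ef_2\|_{q/2}\lesssim e^{-cq}$. This proves the bounds for $\|f\|_1$ and $\int|u|^{q/2}$. In particular $|u|^q\lesssim1$, so $\Lambda\lesssim q^{-d/2}$.

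Finally,
$$
\|g\|_\infty\leq\|F\|_1=\int|u|^{-1}\,d\mu\leq\Bigl(\int|u|^{-q/2}\,d\mu\Bigr)^{2/q}\leq1+\tfrac Cq,
$$
and $|f|=|g|^{p'-1}$.
\end{proof}

Next we locate $f$. By Lemma~\ref{L:size}, for a large constant $C$, the set
$$
\Omega:=\{|u|\geq1-C/q\}
$$
has $\mu(\Omega)\geq\frac12$, and hence $|\Omega|\gtrsim q^{-d/2}$. Lemma~\ref{L:dilate} now gives $\|E|f|\|_{q_s}\gtrsim1$ for $s=\frac32$. The improved estimate \cite[Proposition 4.1]{BS} implies that, for some $c>0$ and $0<\theta<1$,
$$
\|E\psi\|_{q_s}\lesssim\sup_{I,\ n\geq0}2^{-cn}\bigl\|\psi\chi_{I\cap\{|\psi|\leq2^n|I|^{-1/s}\|\psi\|_s\}}\bigr\|_s^\theta\,\|\psi\|_s^{1-\theta},
$$
where $I$ ranges over intervals. Apply this to $\psi=|f|$. Since $\|f\|_1+\|f\|_\infty\lesssim1$, the supremum is nearly attained with $n\lesssim1$, $|I|\sim1$, and $\int_I|f|\gtrsim1$. Discarding a small neighborhood of $0$ and reflecting if necessary, we find $0<\delta\lesssim1$ such that $|f|$ has integral $\gtrsim1$ over $[\delta^{-1},\delta^{-1}+1]$.

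We change variables by $y=\delta^{-1}+t$ and replace $(\Gamma,J)$ by $(\Gamma_\delta,J_\delta)$. This affects none of the bounds above, and we keep the names $f,u,F,g$. The function $u$ is uniformly continuous and lies in $L^q$, so $|u|$ has a maximum. After a modulation and multiplication by a constant of modulus one,
\begin{equation}\label{E:normal}
\int_0^1|f|\gtrsim1,\qquad u(0)=\|u\|_\infty\geq1-\tfrac Cq,\qquad\int|e^{i\arg f}-1|^2|f|\lesssim\tfrac1q.
\end{equation}
Here the last integral equals $2(\|f\|_1-u(0))$.

\begin{lemma}\label{L:gauss}
For $x\in\R^d$ and $t\in J_\delta$,
$$
|u(x)|\leq1+\tfrac Cq-c\min(|x|^2,1),\qquad|g(t)|\leq1+\tfrac Cq-c\min(t^2/q,1).
$$
In particular, $|f(t)|\lesssim e^{-c\min(t^2,q)}$.
\end{lemma}

\begin{proof}
The curves $\Gamma_\delta|_{[0,1]}$, $0\leq\delta\lesssim1$, form a compact family of nondegenerate curves. By van der Corput's lemma, $|\int_0^1e^{ix\cdot\Gamma_\delta}|\lesssim|x|^{-1/d}$. By the Erd\H os--Tur\'an inequality, the set $\{t\in[0,1]:|e^{ix\cdot\Gamma_\delta(t)}-\omega|<\eps\}$ therefore has measure $O(\eps)+o(1)$ as $|x|\to\infty$, uniformly in $\omega$ and $\delta$. Since $f$ is bounded and $\int_0^1|f|\gtrsim1$, we obtain $[x\cdot\Gamma_\delta]_f\gtrsim1$ for $|x|\geq C$. Applying this to an integer multiple of $x$ and using subadditivity,
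$$
[x\cdot\Gamma_\delta]_f\gtrsim\min(|x|,1)\qquad\text{for all }x.
$$
By \eqref{E:normal}, $[\arg f]_f^2\lesssim1/q$. The first inequality now follows from \eqref{E:seminorm}.

It follows that $\Omega$ lies in a ball of radius $O(q^{-1/2})$. Thus $|F|$ has integral $\gtrsim1$ over this ball, while $|F|\lesssim q^{d/2}$. The same argument, for linear phases, gives $[\xi\cdot x]_F\gtrsim\min(|\xi|/\sqrt q,1)$ for $\xi\in\R^d$. Choose $t_0\in[0,1]$ with $|f(t_0)|\gtrsim1$. Then $|g(t_0)|\geq1-C/q$, so $[\arg F-x\cdot\Gamma_\delta(t_0)]_F^2\lesssim1/q$. By \eqref{E:seminorm} and subadditivity,
$$
\|F\|_1-|g(t)|\geq c\min\bigl(|\Gamma_\delta(t)-\Gamma_\delta(t_0)|^2/q,1\bigr)-\tfrac Cq.
$$
Lemma~\ref{L:blowup} completes the proof.
\end{proof}

These bounds do not yet decay at infinity. The next lemma supplies the decay that we need.

\begin{lemma}\label{L:tails}
For each $k$, we have $\int\jp t^k|f|\lesssim_k1$ once $p$ is close enough to $1$. Furthermore,
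\begin{equation}\label{E:xtail}
\int_{|x|\geq1}|u|^{q-1}\min(|x|,\delta^{-2})\,dx\lesssim e^{-cq}.
\end{equation}
\end{lemma}

\begin{proof}
Let $U(R):=\sup_{|x|\geq R}|u|$ and $V(R):=\sup_{|t|\geq R}|g|$. Lemma~\ref{L:gauss} gives $U(1),V(q)\leq1-c$. The extension inequality at the exponent $\frac32$ and its dual give $\|u\|_{3D}\lesssim1$ and $\|g\|_3\leq q^C$. Hence, for $T\geq1$ and $T\geq q$ respectively,
\begin{equation}\label{E:mass}
\int_{|x|\geq T}|u|^{q-1}\lesssim U(T)^{q/2},\qquad\int_{|t|\geq T}|f|\leq q^CV(T)^{cq}.
\end{equation}

We use the following iteration, in which $\theta>0$ is a small constant. Suppose that $W$ is nonincreasing, $W(q)\leq1-c$, and
\begin{equation}\label{E:recursion}
W(R)\leq q^C\bigl(R^{-\theta}+R\,W(R^\theta)^{cq}\bigr)\qquad\text{for }q^{1/\theta}\leq R\leq R_1.
\end{equation}
Then, for a large constant $K$, $W(R)\leq R^{-\theta/2}$ whenever $q^K\leq R\leq R_1$. Indeed, it suffices to check that $RW(R^\theta)^{cq}\leq R^{-\theta}$. If $R^\theta<q^K$, this follows from $W(q)\leq1-c$. Otherwise it follows by induction from $W(R^\theta)\leq R^{-\theta^2/2}$.

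\emph{Decay of $g$.} Let $|t|\geq R$, $\xi:=\Gamma_\delta(t)$, and $z:=\pi\xi/|\xi|^2$, so that $|z|\lesssim1/R$. Since $\int|u|^{q-2}\lesssim\Lambda$,
$$
|g(t)|\leq\tfrac12\|F(\cdot+z)-F\|_1\lesssim q\|u(\cdot+z)-u\|_\infty\lesssim q\Bigl(R^{\theta A-1}+\int_{|s|\geq R^\theta}|f(s)|\,ds\Bigr).
$$
By \eqref{E:mass}, $V$ satisfies \eqref{E:recursion} with $R_1=\infty$. Thus $|f(t)|\leq|t|^{-cq}$ for $|t|\geq q^K$. Together with Lemma~\ref{L:gauss}, this proves the moment bounds.

\emph{Decay of $u$.} Let $q^{1/\theta}\leq R\leq\delta^{-2}$, $T:=R^\theta$, and $|x|\geq R$. Then $\delta T\leq\frac12$. From $\Gamma_\delta(T\cdot)=P_T\Gamma_{\delta T}$, we get $|\Gamma_\delta'|\lesssim T^d$ on $[-T,T]$. By van der Corput's lemma, we also get $|\int_Ie^{ix\cdot\Gamma_\delta}|\lesssim TR^{-1/d}$ for every interval $I\subseteq[-T,T]$. Splitting the integral $g=E^*F$ at radius $T$, we find that on $[-T,T]$,
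$$
|f(t)-f(t')|\lesssim q|g(t)-g(t')|\leq q^C\bigl(T^{d+1}|t-t'|+U(T)^{q/2}\bigr).
$$
Divide $[-T,T]$ into $O(T^{d+4})$ intervals of length at most $T^{-d-3}$, and replace $f$ on each by one of its values. Since $\int_{|t|>T}|f|\lesssim T^{-1}$, we obtain
$$
|u(x)|\leq q^C\bigl(T^{d+5}R^{-1/d}+T^{-1}+T\,U(T)^{q/2}\bigr).
$$
So $U$ satisfies \eqref{E:recursion} with $R_1=\delta^{-2}$. By \eqref{E:mass}, the left side of \eqref{E:xtail} is at most a constant times $\sum T\,U(T)^{q/2}$, summed over dyadic $1\leq T\leq\max(1,\delta^{-2})$. Use $U(T)\leq1-c$ for $T<q^K$, and $U(T)\leq T^{-\theta/2}$ for the remaining terms.
\end{proof}

\section{Proof of Theorem~\ref{T:main}: Passage to the limit}\label{S:limit}

\begin{proposition}\label{P:limit}
Suppose that $E$ has extremizers for a sequence of exponents $p\searrow1$, normalized as in \eqref{E:normal}. Along a subsequence, $\delta\to\delta_*\geq0$, and there is a probability density $\phi\lesssim e^{-ct^2}$ on $J_{\delta_*}$ such that
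\begin{equation}\label{E:upper}
\limsup(q/2\pi)^{d/2}b_p^q\leq\scriptF(\phi;\Gamma_{\delta_*}).
\end{equation}
If $\delta_*=0$, then also
\begin{equation}\label{E:transplant}
b_{0,p}^q\geq b_p^q\bigl(1-\kappa\sigma(\phi)\delta^2+o(\delta^2)\bigr).
\end{equation}
\end{proposition}

\begin{proof}
Extend $f$ by zero to $\R$. Along a subsequence, $\delta$ converges, and $\phi_p:=|f|/\|f\|_1$ converges weak-$*$ in $L^\infty$ to some $\phi$. By Lemmas~\ref{L:gauss} and \ref{L:tails}, $\phi$ is a probability density with the stated decay. By \eqref{E:normal} and Cauchy--Schwarz,
\begin{equation}\label{E:real}
\int\jp t^k|f-\phi_p|\lesssim_kq^{-1/2}.
\end{equation}
Hence the integral against $f$ of any fixed product of components of $\Gamma_\delta$ and $R_\delta$ converges to the corresponding integral against $\phi$.

Let $\Sigma:=\Cov_\phi\Gamma_{\delta_*}$. The function $|u|^2$ has a critical point at $0$, its Hessian there tends to $-2\Sigma$, and its third derivatives are uniformly bounded. Therefore
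\begin{equation}\label{E:CLT}
\bigl(|u(x/\sqrt q)|/u(0)\bigr)^q\to e^{-x\cdot\Sigma x/2}.
\end{equation}
We have $u(0)^q\sim1$. Lemma~\ref{L:gauss} provides a Gaussian majorant for $|u|^q$ on the unit ball, and \eqref{E:mass} controls its complement. Thus
$$
(q/2\pi)^{d/2}\Lambda=u(0)^q\bigl((\det\Sigma)^{-1/2}+o(1)\bigr).
$$
By Jensen's inequality, $u(0)^q\leq\|f\|_1^q=\|\phi_p\|_p^{-q}\leq e^{Dh(\phi_p)}$. Entropy is upper semicontinuous under weak convergence with convergent second moments. This proves \eqref{E:upper}.

Now let $\delta_*=0$. We transplant $f$ to the moment curve by setting $u_0:=\scriptE_{\gamma_0}f$. By convexity,
\begin{equation}\label{E:convex}
b_{0,p}^q-\Lambda\geq\|u_0\|_q^q-\|u\|_q^q\geq q\int|u|^{q-2}\operatorname{Re}\bigl(\bar u(u_0-u)\bigr).
\end{equation}
Lemmas~\ref{L:blowup} and \ref{L:tails} give $|u_0-u|\lesssim\delta^2\min(|x|,\delta^{-2})$. By \eqref{E:xtail}, the region $|x|\geq1$ contributes $O(\delta^2e^{-cq})=o(\delta^2\Lambda)$ to \eqref{E:convex}.

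On $|x|\leq1$, let $v(x):=\int e^{ix\cdot\Gamma_\delta}R_\delta f\,dt$. Expanding $e^{-i\delta^2x\cdot R_\delta}$, and then expanding $\bar uv$ about $0$,
\begin{align*}
\operatorname{Re}\bigl(\bar u(u_0-u)\bigr)&=\delta^2\,x\cdot\operatorname{Im}(\bar uv)+O(\delta^4|x|^2)\\
&=\delta^2\bigl(x\cdot\beta+x\cdot Qx+O(|x|^3+\delta^2|x|^2)\bigr).
\end{align*}
Here $\beta=u(0)\operatorname{Im}\int R_\delta f=O(q^{-1/2})$, by \eqref{E:real}, and $Q\to\Cov_\phi(R_0,\gamma_0)$.

By \eqref{E:CLT} and Lemma~\ref{L:gauss}, under the measure $\Lambda^{-1}|u|^{q-2}dx$ on the unit ball, the moments of $\sqrt q\,x$ converge to those of a centered Gaussian with covariance $\Sigma^{-1}$. The linear term and the error terms therefore contribute $o(\delta^2\Lambda)$ to \eqref{E:convex}. The quadratic term contributes
$$
\delta^2\Lambda\bigl(\tr(\Sigma^{-1}\Cov_\phi(R_0,\gamma_0))+o(1)\bigr).
$$
Lemma~\ref{L:sign} now gives \eqref{E:transplant}.
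\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
The moment curve has extremizers for every $p$. So \eqref{E:lower} and \eqref{E:upper} show that
$$
(q/2\pi)^{d/2}b_{0,p}^q\to\scriptC_0=\scriptF(\phi_0;\gamma_0)
$$
for some density $\phi_0\lesssim e^{-ct^2}$. Restricting $\phi_0$ to $\{|t|\leq\frac1{2\delta}\}\subseteq J_\delta$ and renormalizing changes its entropy and the covariance of $\Gamma_\delta$ by $O(\delta^3)$. By Lemma~\ref{L:sign},
$$
\scriptC\geq\scriptC_0\bigl(1+\kappa\sigma(\phi_0)\delta^2+o(\delta^2)\bigr)\qquad\text{as }\delta\to0.
$$
Thus $\scriptC\geq\scriptC_0$, with strict inequality if $\kappa>0$.

Next, we show that $\Psi_{p,q}\to1$. By H\"older's inequality, $(1+t)^q\leq2^D(1+t^p)^{q/p}$; in particular $\Psi_{p,q}\leq2^D$. Also $|1+te^{i\theta}|\leq(1+t)e^{-ct\theta^2}$ for $|\theta|\leq\pi$ and $t\in[0,1]$. Hence $\psi_{p,q}(t)\lesssim(qt)^{-1/2}$, so $\psi_{p,q}(t)\leq1$ for $t\geq C/q$. For $t\leq C/q$,
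$$
\log\psi_{p,q}(t)\leq qt\bigl(1-t^{p-1}/p\bigr)+O(qt^2)\lesssim t\bigl(1+\log\tfrac1t\bigr)+qt^2=o(1).
$$
Since $\psi_{p,q}(0)=1$, the claim follows.

We can now show that $(q/2\pi)^{d/2}b_p^q\to\scriptC<\infty$. Along a sequence of exponents for which $E$ has no extremizer, Theorem~\ref{T:BS} gives $b_p^q\leq\Psi_{p,q}b_{0,p}^q$, so the upper limit is at most $\scriptC_0\leq\scriptC$. Along a sequence for which it has extremizers, \eqref{E:lower} and \eqref{E:upper} give, after passing to a subsequence,
\begin{equation}\label{E:attain}
\lim(q/2\pi)^{d/2}b_p^q=\scriptC=\scriptF(\phi;\Gamma_{\delta_*}).
\end{equation}
In view of \eqref{E:CG}, this proves the limit formula.

Suppose that $G_\gamma>G_\gamma^{\conc}$, that is, $\scriptC>\scriptC_0$. Then $b_p^q>\Psi_{p,q}b_{0,p}^q$ for $p$ near $1$, and extremizers exist. In \eqref{E:attain} we must have $\delta_*>0$, so $\scriptC$ is attained. This proves (i).

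Suppose that $\scriptC$ is not attained and $\kappa\neq0$. By (i), $\kappa<0$. If extremizers existed for a sequence $p\searrow1$, then \eqref{E:attain} would force $\delta_*=0$. Since $\delta>0$ at each term of the sequence, \eqref{E:transplant} would give $b_{0,p}>b_p$, which is impossible. So there are no extremizers for $p$ near $1$, and $B_{\gamma,p}=B^{\conc}_{\gamma,p}$ by Theorem~\ref{T:BS}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:examples}]
(i) Since $\vec a\succ\vec l_0$ and $\vec a\neq\vec l_0$, we have $\kappa<0$. The function $\Phi$ in \eqref{E:Phi} is real analytic and at least $1$. It is not constant, by \eqref{E:expand}, so $\Phi>1$ almost everywhere. By \eqref{E:Andreief}, every admissible density $\phi$ on $(0,\infty)$ satisfies
$$
\scriptF(\phi;\Gamma)<\scriptF(\phi;\gamma_0)\leq\scriptC_0\leq\scriptC.
$$
Thus $\scriptC$ is not attained, and Theorem~\ref{T:main}(ii) applies.

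(ii) We first bound $\scriptC_0$. We have $\det\Cov_\phi\gamma_0=v_1\cdots v_d$, where $v_j=\int Q_j^2\phi$ and $Q_j$ is the monic orthogonal polynomial of degree $j$. P\'olya's inequality \cite{Polya} states that $|\{|Q_j|\leq L\}|\leq4(L/2)^{1/j}$. Hence
$$
e^{h(\phi)-\frac1{2j}}\leq\int e^{-Q_j^2/(2jv_j)}\leq4\Bigl(\frac{jv_j}2\Bigr)^{\frac1{2j}}\int_0^\infty s^{\frac1{2j}}e^{-s}\,ds\leq4\Bigl(\frac{\pi jv_j}8\Bigr)^{\frac1{2j}}.
$$
Taking $j$-th powers and multiplying,
\begin{equation}\label{E:C0}
4^{-D}\scriptC_0\leq(e\pi/8)^{d/2}\sqrt{d!}.
\end{equation}
For our curve, $a_j=\frac{d+1}d(j-\frac12)$, and \eqref{E:tests} gives
$$
\scriptC\geq2^D\,\Delta(0,\vec l_0)^{-1}\prod_{j=1}^da_j\prod_{i,j=1}^d(a_i+a_j+1)^{1/2}.
$$
For $d=2,3,4$, this shows that $4^{-D}\scriptC$ exceeds $1.56$, $6.3$, $55$, respectively, while the right side of \eqref{E:C0} is less than $1.52$, $2.8$, $5.6$. For $d\geq5$, use $\prod a_j\geq d!/\sqrt d$, $a_i+a_j+1\geq i+j$, and
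$$
\prod_{i,j=1}^d\frac{i+j}{i+j+1}=(d+1)\binom{2d+1}d^{-1}\geq(d+1)4^{-d}.
$$
With \eqref{E:Hilbert}, these give $4^{-D}\scriptC\geq2^{d(d-2)/2}/(d+1)$, which exceeds the right side of \eqref{E:C0}. Thus $\scriptC>\scriptC_0$ in every dimension.
\end{proof}

\section{Proof of Theorem~\ref{T:high}: High dimensions}\label{S:high}

All constants in this section are absolute. By \eqref{E:Hilbert}, the factor $4^D$ in the next proposition cannot be improved.

\begin{proposition}\label{P:high}
For $1<p\leq2$, we have $b_{0,p}^q\leq d^{Cd}4^D$. The same bound holds for $b_p^q$ if $\gamma$ is even and $\vec a\succ\vec l_0$.
\end{proposition}

\begin{proof}
Write $E$, $\Gamma$, $b_p$ for either case. By interpolation with the $L^1\to L^\infty$ bound, it suffices to treat $p=2$, $q=2D$. In both cases,
\begin{equation}\label{E:jacobian}
|\det(\Gamma'(y_1),\ldots,\Gamma'(y_d))|\geq d!\,|\Delta(y)|.
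\end{equation}
For the moment curve this is an identity. For the even curve, the ratio of the two sides is $H(\vec a-\vec1,s)/H(\vec l_0-\vec1,s)\geq1$, where $y_i=e^{s_i}$ and $\vec1=(1,\ldots,1)$. As the determinant does not vanish at distinct points, the map $y\mapsto\sum_i\Gamma(y_i)$ is injective on $\{y_1<\cdots<y_d\}$, by Steinig's lemma \cite{Steinig}.

Let $f$ be bounded and compactly supported, with $\|f\|_2=1$. Put $K:=34d^5$ and $N:=(2K)^4$. Divide the convex hull of the support of $f$ into $N$ intervals $I$ with $\int_I|f|^2=1/N$. Let $u:=Ef$ and $u_I:=E(f\chi_I)$. For a $d$-tuple $\vec I$ of these intervals, set $\Delta(\vec I):=\prod_{i<j}\dist(I_i,I_j)$. By \eqref{E:jacobian} and Plancherel's theorem,
\begin{equation}\label{E:multilinear}
\Delta(\vec I)\int\prod_{i=1}^d|u_{I_i}|^2\leq(2\pi)^dN^{-d}.
\end{equation}

Call $x$ narrow if $|u(x)|\leq K\max_I|u_I(x)|$, and broad otherwise. Since $q\geq4$, the narrow points contribute at most $K^qN^{1-q/2}b_2^q\leq2^{-q}b_2^q$ to $\int|u|^q$.

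Fix a broad point $x$, and let $U:=|u(x)|$. Call $I$ significant if $|u_I(x)|\geq U/(dN)$, and long if $|I|>U^2/(16d^3)$. We claim that some $d$-tuple of significant intervals satisfies
\begin{equation}\label{E:fekete}
\Delta(\vec I)\geq C^{-d}(U^2/4)^{\binom d2}.
\end{equation}

If there are at least $17d^4$ long significant intervals, we can choose $d$ of them with at least $16d^3$ long intervals between any two. Their mutual distances are then at least $U^2$, and \eqref{E:fekete} holds.

Otherwise, the long significant intervals contribute at most $17d^4U/K=U/(2d)$ to $u(x)$, and the insignificant ones contribute at most $U/d$. Let $Y$ be the union of the remaining intervals. By Cauchy--Schwarz,
$$
\ell:=|Y|\geq\bigl(1-\tfrac3{2d}\bigr)^2U^2\geq U^2/16.
$$
Let $\xi_1<\cdots<\xi_d$ be the zeros of the Chebyshev polynomial of degree $d$ for the interval $[0,\ell]$. They satisfy $\xi_{i+1}-\xi_i\geq2\ell/d^2$ and $\Delta(\xi)\geq(\ell/4)^{\binom d2}$. The latter holds because $|T_d'|\geq d$ at each zero of the standard Chebyshev polynomial $T_d$, whose leading coefficient is $2^{d-1}$. Choose an interval $I_i\subseteq Y$ and a point $y_i\in\bar I_i$ with $|Y\cap(-\infty,y_i)|=\xi_i$. Then $y_j-y_i\geq\xi_j-\xi_i$ for $i<j$. Since the $I_i$ are not long,
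$$
\dist(I_i,I_j)\geq\xi_j-\xi_i-\frac{U^2}{8d^3}\geq\Bigl(1-\frac1d\Bigr)(\xi_j-\xi_i).
$$
Multiplying these inequalities proves \eqref{E:fekete}.

Since $q=2d+2\binom d2$, it follows that at every broad point,
$$
|u|^q\leq C^d(dN)^{2d}4^D\sum_{\vec I}\Delta(\vec I)\prod_{i=1}^d|u_{I_i}|^2.
$$
There are at most $N^d$ tuples. Integrating and using \eqref{E:multilinear}, we obtain $b_2^q\leq2^{-q}b_2^q+d^{Cd}4^D$. As $b_2$ is finite, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:high}]
Let $\phi$ be the uniform density on an interval and $\Sigma:=\Cov_\phi\Gamma$. Then $\|\phi\|_p^q=e^{-Dh(\phi)}$ and $|E\phi(x)|\geq1-\frac12x\cdot\Sigma x$. Integrating over $\{x\cdot\Sigma x\leq1/q\}$ gives
\begin{equation}\label{E:knapp}
b_p^q\geq q^{-d}\scriptF(\phi;\Gamma).
\end{equation}
For the moment curve, \eqref{E:tests} and \eqref{E:Hilbert} now give $b_{0,p}^q\geq q^{-2d}4^D$. With Proposition~\ref{P:high}, this proves (ii).

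For (i), consider the function $z\mapsto\sum_{i,j=0}^d\log(z_i+z_j+1)$ on $[0,d]^{d+1}$. Its second derivative in a direction $v$ is at most
$$
-\frac{\sum_{i,j}(v_i+v_j)^2}{(2d+1)^2}\leq-\frac{|v|^2}{2(d+1)}.
$$
After adding $|z|^2/(4(d+1))$, it is therefore still concave and symmetric. Since $(0,\vec a)$ is a convex combination of permutations of $(0,\vec l_0)$,
$$
\Pi(\vec a)\geq e^{\kappa/(8(d+1))}\,\Pi(\vec l_0).
$$
Also $a_j\geq1$ for $j\geq1$, so the product in the second formula of \eqref{E:tests} is at least $2^{-d}$. Combining \eqref{E:tests}, \eqref{E:Hilbert}, \eqref{E:knapp}, and Proposition~\ref{P:high}, we obtain
$$
b_p^q\geq q^{-Cd}e^{\kappa/(8(d+1))}\,b_{0,p}^q,
$$
with an additional factor $2^D\geq\Psi_{p,q}$ on the right when $\gamma$ is odd. If $\kappa\geq C_0d^2\log q$ and $C_0$ is large, it follows that $B_{\gamma,p}>B_{\gamma,p}^{\conc}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:high}]
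Here $\log q\leq3\log d$. If $l_d\leq2l_1$, then
$$
\frac{a_1+\cdots+a_k}D\geq\frac k{2d-k}\geq\frac{k(k+1)}{d(d+1)},
$$
so $\vec a\prec\vec l_0$. By Kantorovich's inequality, $\sum a_j^2\leq\frac98D^2/d$, whereas $\sum j^2=(\frac43+o(1))D^2/d$. Hence $\kappa\gtrsim d^3$ for large $d$.

If $l_j=m+j$, then $\vec a$ is obtained by contracting $\vec l_0$ toward its mean by the factor $r:=\frac{d+1}{d+1+2m}$. So $\vec a\prec\vec l_0$ and
$$
\kappa=\tfrac1{12}d(d^2-1)(1-r^2)\gtrsim d^2\min(m,d).
$$
In both cases, Theorem~\ref{T:high}(i) applies.
\end{proof}

\end{document}
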